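\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}

\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\numberwithin{table}{section}

\begin{document}

\title[A short proof of the lattice bound]{A short proof of the lattice bound for Calabi-Yau threefolds fibred by $M_n$-polarized K3 surfaces}
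\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Doran, Harder, Novoseltsev and Thompson proved that a smooth Calabi-Yau threefold can be fibred non-isotrivially by $M_n$-polarized K3 surfaces only if $n \leq 17$ or $n \in \{19,23\}$, and that it is then rigid unless $n \leq 9$ or $n = 11$. We deduce both statements from one inequality: for $n \geq 2$, the degree of the generalized functional invariant times the index of $\Gamma_0(n)$ is at most $24$. The inequality follows from Fubini's theorem and the valence formula. The same calculation gives the allowed ramification profiles of the generalized functional invariant.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the main results of Doran, Harder, Novoseltsev and Thompson \cite{DHNT} on Calabi-Yau threefolds fibred by K3 surfaces of Picard rank $19$.

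These results concern the lattices
\[M_n := H \oplus E_8 \oplus E_8 \oplus \langle -2n \rangle,\]
where $H$ is the hyperbolic plane and $E_8$ is negative definite. According to \cite[Theorems 2.12 and 2.13]{DHNT}, if a smooth Calabi-Yau threefold $\calX$ is fibred non-isotrivially by $M_n$-polarized K3 surfaces and $n \neq 1$, then either
\begin{equation}\label{eq:list1} n \in \{2,3,4,5,6,7,8,9,11\},\end{equation}
or
\begin{equation}\label{eq:list2} n \in \{10,12,13,14,15,16,17,19,23\}\end{equation}
and $\calX$ is rigid.

The original proof, which is the only one we know of, uses Zucker's Hodge theory and a family of K3 surfaces over the modular curve $X_0(n)^+$ to embed the cohomology of a local system $\VV_n^+$ on that curve into $H^3(\calX,\CC)$. The Hodge type of this cohomology comes from a theorem of Shimura. Its dimension comes from a calculation of local monodromies and a count of the fixed points of the Fricke involution, and is evaluated on the list of rational curves $X_0(n)^+$, which relies on Ogg's classification of hyperelliptic modular curves. Rigidity is then deduced from a result of Bardelli.

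Our starting point is that \eqref{eq:list1} and \eqref{eq:list2} consist of exactly those $n \geq 2$ for which the index
\[\psi(n) := [\mathrm{PSL}_2(\ZZ):\Gamma_0(n)] = n\prod_{p \mid n}\Big(1+\frac{1}{p}\Big)\]
satisfies $\psi(n) \leq 12$ and $12 < \psi(n) \leq 24$ respectively. We prove (Theorem \ref{thm:bound}) that the generalized functional invariant $g \colon \PP^1 \to X_0(n)^+$ of the fibration obeys
\[\psi(n) \deg g \leq 24.\]
To do so we divide the holomorphic $3$-form by a modular form of weight $2$. The quotient is a $1$-form on $\PP^1$, and the inequality comes from the fact that its divisor has degree $-2$. If $\psi(n) > 12$, then $g$ is an isomorphism for $\calX$ and for all of its small deformations. The volume of the suitably normalized $3$-form is then constant under deformation, which forces rigidity (Theorem \ref{thm:rigid}). None of the tools listed in the previous paragraph is needed.

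Two further statements of \cite{DHNT} follow with little extra work. One is the table of ramification profiles in \cite[Theorem 2.17]{DHNT}, which becomes a single equation (Theorem \ref{thm:partitions}). The other is the computation of the cohomology of $\VV_n^+$ contained in \cite[Theorem 2.12]{DHNT} (Theorem \ref{thm:cohomology}). We do not revisit the uniqueness statement \cite[Theorem 2.2]{DHNT} or the construction of examples in \cite[Sections 3 and 4]{DHNT}, and we assume no result of that paper.

The techniques have well-known precedents. Proposition \ref{prop:key} is an explicit case of the canonical bundle formula of Fujino and Mori \cite{FM,Fujino}, which Kooistra and Thompson \cite{KT} applied to $M_1$-polarized fibrations. We prove it directly by fibre integration, a point of view developed in general in \cite{EFM,Kim}. Degrees of Hodge bundles were used to constrain K3-fibred Calabi-Yau threefolds by Sun, Tan and Zuo \cite{STZ}, who also obtained a rigidity statement in the semistable case, and by Doran, Harder and Thompson \cite{DHT}. For elliptic fibrations, the analogous use of the index of a congruence subgroup is standard; see for instance \cite{HO}. Fricke-odd Eisenstein series of weight $2$ appear as sections of the Hodge bundle in work of Golyshev \cite{Golyshev}. Finally, our rigidity proof begins, as does the one in \cite{DHNT}, by deforming the fibration, and it ends with the computation of the Weil-Petersson potential due to Tian and Todorov \cite{Tian,Todorov}. What we have not seen elsewhere is the reduction of both theorems to the inequality above.

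\subsection{Structure of the paper}

Section \ref{sec:bound} contains the whole proof of the bound on $n$ and of rigidity. There we introduce a $\QQ$-divisor $D$ of degree $\psi(n)/12$ on $X_0(n)^+$, show that the round-up of $g^*D$ has degree $2$, and deduce Theorems \ref{thm:bound} and \ref{thm:rigid}. In Section \ref{sec:further} we find the fractional part of $D$ and use it to prove Theorems \ref{thm:partitions} and \ref{thm:cohomology}.

\begin{remark} We work over $\CC$. By a \emph{Calabi-Yau threefold} we mean a projective threefold $\calX$, with at worst terminal singularities, such that $\omega_{\calX} \cong \calO_{\calX}$ and $H^1(\calX,\calO_{\calX}) = 0$. A smooth one is \emph{rigid} if $h^{2,1}(\calX) = 0$. We assume $n \geq 2$ throughout, since there is nothing to prove for $n = 1$.
\end{remark}

\section{Bounding the polarizing lattice}\label{sec:bound}

In this section we prove the two main theorems. Let $\calX$ be a Calabi-Yau threefold and let $\pi\colon \calX \to B$ be a morphism onto a smooth curve, whose general fibre is a K3 surface. As $H^1(\calX,\calO_{\calX}) = 0$, we have $B \cong \PP^1$. Write $X_p$ for the fibre over $p$.

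\begin{defn}\label{defn:fibred} We say that $\calX$ is \emph{fibred non-isotrivially by $M_n$-polarized K3 surfaces} if, over some non-empty Zariski open set $U \subset B$ where $\pi$ is smooth,
\begin{itemize}
\item $R^2\pi_*\ZZ$ has a constant subsystem whose stalk at each $p \in U$ is a primitive sublattice of $\NS(X_p)$ isometric to $M_n$, and
\item the period map is not constant.
\end{itemize}
\end{defn}

The threefolds considered in \cite{DHNT} satisfy the first condition by definition and the second by the Torelli theorem.

\subsection{The modular curve and the generalized functional invariant}

We first recall the description of the periods of $M_n$-polarized K3 surfaces from \cite[Section 7]{Dolgachev}. The orthogonal complement of $M_n$ in the K3 lattice is $M_n^{\perp} \cong H \oplus \langle 2n \rangle$. Choose a basis $e_1,e_2,e_3$ whose only non-zero products are $\langle e_1,e_3\rangle = -1$ and $\langle e_2,e_2 \rangle = 2n$. The period domain has two components, exchanged by $e_2 \mapsto -e_2$. One of them is identified with the upper half-plane $\HH$ by means of the vectors
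\[v(\tau) := n\tau^2e_1 - \tau e_2 + e_3, \qquad \langle v(\tau),\overline{v(\tau)}\rangle = 4n(\im \tau)^2.\]

Let $G$ be the group of isometries of $M_n^{\perp}$ that preserve this component and act trivially on the discriminant group $\ZZ/2n\ZZ$. Since $n \geq 2$, we have $-1 \notin G$, so $G$ acts faithfully on $\HH$. By \cite[Theorem 7.1]{Dolgachev}, its image in $\mathrm{PSL}_2(\RR)$ is
\[\Gamma := \Gamma_0(n) \cup w\Gamma_0(n), \qquad w(\tau) := -\frac{1}{n\tau}.\]
The curve $X_0(n)^+$ is $\HH/\Gamma$ with its cusps added. It is doubly covered by $X_0(n)$.

Let $\chi\colon \Gamma \to \{\pm 1\}$ be the character with kernel $\Gamma_0(n)$. The isomorphism $\rho\colon \Gamma \to G$ is given by
\begin{equation}\label{eq:rho} \rho(\gamma)v(\tau) = \chi(\gamma)\,\gamma'(\tau)^{-1}\,v(\gamma\tau).\end{equation}
Indeed, we need only check that this formula defines elements of $G$. For $\gamma = \left(\begin{smallmatrix} a & b \\ c & d\end{smallmatrix}\right)$ in $\Gamma_0(n)$ it defines an integral isometry taking $e_2$ to $-2nab\,e_1 + (ad+bc)e_2 - 2cd\,e_3$, which is congruent to $e_2$ modulo $2n$. For $\gamma = w$ it defines the isometry that fixes $e_2$ and exchanges $e_1$ with $-e_3$.

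Now let $\calX$ be as in Definition \ref{defn:fibred}. Monodromy acts trivially on $M_n$, hence on the discriminant group of $M_n^{\perp}$. So the periods of the fibres define a multivalued holomorphic map $\tau\colon U \to \HH$, with monodromy in $G$. The induced map $U \to \HH/\Gamma$ lifts locally to $\HH$, so by Borel's extension theorem \cite{Borel} it extends to a non-constant morphism
\[g\colon B \longrightarrow X_0(n)^+,\]
called the \emph{generalized functional invariant}.

\subsection{A section of the Hodge bundle}

Let $\Delta$ be the modular discriminant. The non-constant function $u(\tau) := \Delta(n\tau)/\Delta(\tau)$ is invariant under $\Gamma_0(n)$ and satisfies $u(w\tau) = n^{-12}/u(\tau)$. Thus $E := u'/u$ is a non-zero modular form of weight $2$ and character $\chi$, that is, $E(\gamma\tau)\gamma'(\tau) = \chi(\gamma)E(\tau)$ for $\gamma \in \Gamma$. By \eqref{eq:rho},
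\[\sigma(\tau) := E(\tau)v(\tau) \quad \text{satisfies} \quad \sigma(\gamma\tau) = \rho(\gamma)\sigma(\tau).\]
Consequently $p \mapsto \sigma(\tau(p)) \in H^{2,0}(X_p)$ is a single-valued holomorphic section of the Hodge bundle over $U$. We denote it by $\sigma_{\calX}$.

Let $D = \sum_x \delta_x\, x$ be the divisor of $E$ on $X_0(n)^+$, in the usual sense. Explicitly, if $x$ is the image of a point of $\HH$ whose stabilizer has order $a_x$, then $\delta_x$ is the order of $E$ at that point divided by $a_x$. If $x$ is a cusp, then $\delta_x$ is half the order of $E^2$ in the local parameter at $x$. The pull-back of $D$ to $X_0(n)$ is the divisor of a form of weight $2$ for $\Gamma_0(n)$, which has degree $2\psi(n)/12$ by the valence formula. Hence
\begin{equation}\label{eq:degD} \deg D = \frac{\psi(n)}{12}.\end{equation}

The function $N := \langle \sigma,\overline{\sigma}\rangle = 4n|E|^2(\im\tau)^2$ descends to $\HH/\Gamma$. If $z$ is a local coordinate on $X_0(n)^+$ centred at $x$, the definition of $\delta_x$ gives
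\begin{equation}\label{eq:norm} N \asymp |z|^{2\delta_x}\big|\log|z|\big|^{\epsilon} \quad \text{as } z \to 0,\end{equation}
where $\epsilon = 2$ at a cusp and $\epsilon = 0$ elsewhere. Here $\asymp$ means that the ratio of the two sides lies between positive constants. In either case, $|z|^{2\alpha}\big|\log|z|\big|^{\epsilon}$ is integrable near $0$ if and only if $\alpha > -1$.

\subsection{The bound for Calabi-Yau threefolds}

Let $\Omega$ be a generator of $\omega_{\calX}$. Given a local coordinate $t$ on $U$, write $\Omega = dt \wedge \omega_t$, where $\omega_t$ is a holomorphic $2$-form on $X_t$. Away from the finitely many zeros of $\sigma_{\calX}$ we have $[\omega_t] = \varphi(t)\sigma_{\calX}(t)$ with $\varphi$ holomorphic, and the $1$-form
\[\eta := \varphi(t)\,dt\]
does not depend on the choice of $t$. Integration along the fibres gives
\begin{equation}\label{eq:fubini} \pi_*\big(i\,\Omega\wedge\overline{\Omega}\big) = (N\circ g)\; i\,\eta\wedge\overline{\eta}.\end{equation}
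This identity determines the divisor of $\eta$, with no information about the singular fibres.

\begin{proposition}\label{prop:key} The form $\eta$ is meromorphic on $B$, with divisor $-\lceil g^*D\rceil$. In particular, $\deg\lceil g^*D\rceil = 2$.
\end{proposition}
\begin{proof} Let $t$ be a coordinate on a small disc $V$ centred at an arbitrary point $p \in B$, and let $\delta$ be the coefficient of $g^*D$ at $p$. The form $\Omega$ is square integrable on $\pi^{-1}(V)$, as it pulls back to a holomorphic form on a resolution of $\calX$. The form $t^{-1}\Omega$ is not, as it has a pole along the divisor $X_p$. By \eqref{eq:norm} and \eqref{eq:fubini}, the function
\[|\varphi(t)|^2\,|t|^{2(\delta - k)}\,\big|\log|t|\big|^{\epsilon}\]
is therefore integrable near $0$ for $k = 0$, but not for $k = 1$.

The first fact shows that $t^m\varphi$ is square integrable for any integer $m \geq \delta$, so $\varphi$ is meromorphic at $p$. The two facts now say that
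\[-1 < \ord_p\varphi + \delta \leq 0,\]
so $\ord_p\varphi = -\lceil\delta\rceil$. Finally, a canonical divisor on $\PP^1$ has degree $-2$.
\end{proof}

\begin{theorem}\label{thm:bound} If $\calX$ is a Calabi-Yau threefold fibred non-isotrivially by $M_n$-polarized K3 surfaces, with $n \geq 2$, then
\[\psi(n)\deg g \leq 24.\]
In particular, $n$ belongs to \eqref{eq:list1} or \eqref{eq:list2}, and in the second case $g$ is an isomorphism.
\end{theorem}
\begin{proof} By \eqref{eq:degD} and Proposition \ref{prop:key},
\[\frac{\psi(n)}{12}\deg g = \deg g^*D \leq \deg\lceil g^*D\rceil = 2.\]
Since $\psi(n) > n$, we get $n \leq 23$. The remaining claims can be read from Table \ref{tab:index}.
\end{proof}

\begin{table}[ht]
\begin{tabular}{|c|ccccccccccc|}
\hline
$n$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$ & $10$ & $11$ & $12$ \\
$\psi(n)$ & $3$ & $4$ & $6$ & $6$ & $12$ & $8$ & $12$ & $12$ & $18$ & $12$ & $24$ \\
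\hline
$n$ & $13$ & $14$ & $15$ & $16$ & $17$ & $18$ & $19$ & $20$ & $21$ & $22$ & $23$ \\
$\psi(n)$ & $14$ & $24$ & $24$ & $24$ & $18$ & $36$ & $20$ & $36$ & $32$ & $36$ & $24$ \\
\hline
\end{tabular}
\medskip
\caption{The index of $\Gamma_0(n)$.}
\label{tab:index}
\end{table}

\subsection{Rigidity}

We now apply Theorem \ref{thm:bound} to the deformations of $\calX$. That these remain fibred was shown within the proof of \cite[Theorem 2.13]{DHNT}. We give a proof in the form that we need.

\begin{lemma}\label{lem:deform} Let $\calX$ be smooth and as in Definition \ref{defn:fibred}, and let $\calY \to S$ be a deformation of $\calX = \calX_0$ over a disc, with fibres $\calX_s$. After shrinking $S$, the bundle $\omega_{\calY/S}$ is trivial, and $\pi$ extends to a holomorphic map $\calY \to \PP^1$ that makes each $\calX_s$ a Calabi-Yau threefold fibred non-isotrivially by $M_n$-polarized K3 surfaces.
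\end{lemma}
\begin{proof} We shrink $S$ whenever necessary. By Serre duality and semicontinuity, $H^1(\calO)$ and $H^2(\calO)$ vanish on each $\calX_s$, hence also on $\calY$. The exponential sequence gives
\[\Pic(\calY) \cong H^2(\calY,\ZZ) \cong H^2(\calX_s,\ZZ) \cong \Pic(\calX_s).\]
So $\omega_{\calY/S}$ is trivial and every line bundle on $\calX$ extends to $\calY$. Extending an ample one, we see that $\calX_s$ is projective.

Let $F$ be a fibre of $\pi$ over a point of $U$. The sequence
\[0 \longrightarrow \calO_{\calX} \longrightarrow \calO_{\calX}(F) \longrightarrow \calO_F \longrightarrow 0\]
shows that $H^1(\calX,\calO_{\calX}(F)) = 0$. By cohomology and base change, the two sections defining $\pi$ extend to $\calY$, and they still have no common zero. This extends $\pi$. If $V$ is a small disc about $\pi(F)$, then $\calY \to \PP^1\times S$ is a smooth family of K3 surfaces over $V \times S$.

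By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Deligne}, every monodromy invariant class in $H^2(F,\QQ)$ comes from $H^2(\calX,\QQ)$. Hence $M_n \otimes \QQ$ is spanned by classes of line bundles on $\calY$. Restricting these to the smooth fibres of $\calX_s \to \PP^1$, and taking the primitive closure of their span, we obtain a constant subsystem as in Definition \ref{defn:fibred}. The period map $\tau\colon V\times S \to \HH$ is holomorphic and is non-constant on $V \times \{0\}$, so it is non-constant on $V\times\{s\}$ for small $s$.
\end{proof}

\begin{theorem}\label{thm:rigid} A smooth Calabi-Yau threefold $\calX$ fibred non-isotrivially by $M_n$-polarized K3 surfaces, with $n$ in the list \eqref{eq:list2}, is rigid.
\end{theorem}
\begin{proof} Suppose not. Contraction with $\Omega$ identifies $H^1(\calX,T_{\calX})$ with $H^{2,1}(\calX) \neq 0$, and deformations of $\calX$ are unobstructed \cite{Tian,Todorov}. So $\calX$ has a deformation over a disc $S$ with Kodaira-Spencer class $\kappa \neq 0$. Lemma \ref{lem:deform} provides a holomorphic family of nowhere vanishing $3$-forms $\Omega_s$, along with maps $g_s$ and $1$-forms $\eta_s$. By Theorem \ref{thm:bound}, every $g_s$ is an isomorphism.

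Let $\theta$ be the $1$-form on $X_0(n)^+$ with $g_0^*\theta = \eta_0$. By Proposition \ref{prop:key}, both $\eta_s$ and $g_s^*\theta$ have divisor $-g_s^*\lceil D\rceil$, so $\eta_s = c(s)\,g_s^*\theta$ for some $c(s) \in \CC^*$. The function $c$ is holomorphic near $0$, since at a general point of $V$ both forms depend holomorphically on $s$. After dividing $\Omega_s$ by $c(s)$, we may assume that $\eta_s = g_s^*\theta$. Then \eqref{eq:fubini} shows that
\[\int_{\calX_s} i\,\Omega_s\wedge\overline{\Omega}_s = \int_{X_0(n)^+} N\; i\,\theta\wedge\overline{\theta}\]
is independent of $s$.

Regard $s \mapsto [\Omega_s]$ as a holomorphic map to $H^3(\calX,\CC)$, with derivative $\Omega'$ at $0$. Applying $\partial_s$ and $\partial_s\partial_{\bar{s}}$ to the constant function above gives
\[\int_{\calX}\Omega'\wedge\overline{\Omega}_0 = 0 \qquad\text{and}\qquad \int_{\calX}\Omega'\wedge\overline{\Omega'} = 0.\]
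By Griffiths' formula for the derivative of the period map \cite[Section 10.2]{Voisin}, $\Omega'$ lies in $H^{3,0}\oplus H^{2,1}$, and its $(2,1)$ part is the contraction of $\kappa$ with $\Omega_0$, which is non-zero. The first equation says that the $(3,0)$ part vanishes. But $H^3(\calX,\CC)$ is primitive, as $b_1(\calX) = 0$, so the Hodge-Riemann form is definite on $H^{2,1}$. This contradicts the second equation.
\end{proof}

\section{Ramification profiles and cohomology}\label{sec:further}

So far we have used only the degree of $D$. The remaining two statements depend on its fractional part.

\subsection{The fractional part of $D$}

Let $\nu_2$ and $\nu_3$ be the numbers of elliptic points of orders $2$ and $3$ on $X_0(n)$. They are the numbers of roots of $x^2+1$ and $x^2+x+1$ modulo $n$ \cite[Section 3.7]{DS}. Among the $n > 4$ in \eqref{eq:list1} and \eqref{eq:list2}, the only non-zero values are
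\begin{equation}\label{eq:nu} \nu_2 = 2 \ \text{ for } n \in \{5,10,13,17\}, \qquad \nu_3 = 2 \ \text{ for } n \in \{7,13,19\}.\end{equation}

For $n = 2,3,4$, the group $\Gamma$ is the Hecke triangle group of signature $(2,4,\infty)$, $(2,6,\infty)$, $(2,\infty,\infty)$ respectively. Two of the vertices are $i/\sqrt{n}$ and $\infty$, with stabilizers generated by $w$ and $\tau \mapsto \tau+1$. Let $o \in X_0(n)^+$ be the image of the third.

\begin{lemma}\label{lem:fractional} If $n \leq 4$, then $D$ is integral away from $o$. If $n > 4$, then $\lceil D\rceil - D$ is supported on the images of the elliptic points of $X_0(n)$, and consists of $\nu_2/2$ points with coefficient $\frac{1}{2}$ and $\nu_3/2$ points with coefficient $\frac{1}{3}$.
\end{lemma}
\begin{proof} Let $\gamma_x$ generate the stabilizer in $\Gamma$ of a point above $x \in X_0(n)^+$, and put $1/a_x = 0$ if $x$ is a cusp. In a local coordinate $z$ at $x$, the form $E\,d\tau$ is a unit times $z^{\delta_x - 1 + 1/a_x}dz$. Continuation around $x$ multiplies it by $\chi(\gamma_x)$, so
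\[\exp\big(2\pi i(\delta_x + 1/a_x)\big) = \chi(\gamma_x).\]
Thus $\delta_x$ is an integer if $\gamma_x$ is trivial, or a parabolic element of $\Gamma_0(n)$, or an involution outside $\Gamma_0(n)$. This settles the case $n \leq 4$.

Suppose $n > 4$. Elements of $w\Gamma_0(n)$ have trace in $\sqrt{n}\,\ZZ$, whereas $|\mathrm{tr}\,\gamma_x| \leq 2$. So if $\gamma_x \notin \Gamma_0(n)$, then $\gamma_x$ has trace $0$ and is an involution. In this case $\delta_x \in \ZZ$, and the point of $X_0(n)$ over $x$ is not elliptic. If $\gamma_x \in \Gamma_0(n)$, then $x$ has two preimages in $X_0(n)$, each with stabilizer of order $a_x \in \{1,2,3,\infty\}$, and $\delta_x \equiv -1/a_x$ modulo $\ZZ$.
\end{proof}

\subsection{Ramification of the generalized functional invariant}

For $n \in \{5,7\}$, let $o$ be the common image of the two elliptic points of $X_0(n)$. For $n \in \{6,8,9,11\}$, let $o$ be any point. In each case $o$ is, or may be taken to be, the point $\lambda = 0$ of \cite{DHNT}, and $D$ is integral away from $o$ by Lemma \ref{lem:fractional} and \eqref{eq:nu}.

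\begin{theorem}\label{thm:partitions} Let $\calX$ be a Calabi-Yau threefold fibred non-isotrivially by $M_n$-polarized K3 surfaces, with $n$ in the list \eqref{eq:list1}. The ramification profile $[y_1,\ldots,y_l]$ of $g$ over $o$ satisfies
\[\sum_{j=1}^l\left\lceil \frac{\psi(n)\,y_j}{12}\right\rceil = 2.\]
Equivalently, it is one of the profiles in Table \ref{tab:partitions}.
\end{theorem}
\begin{proof} The divisor $D - \frac{\psi(n)}{12}\,o$ has degree $0$ and is integral away from $o$, so it is integral. Subtracting its pull-back from $g^*D$ does not change $\deg\lceil g^*D\rceil$, so the equation follows from Proposition \ref{prop:key}. It says that either $l = 2$ and $y_1,y_2 \leq 12/\psi(n)$, or $l = 1$ and $12/\psi(n) < y_1 \leq 24/\psi(n)$.
\end{proof}

\begin{table}[ht]
\begin{tabular}{|c|l|l|}
\hline
$n$ & $l = 2$ & $l = 1$ \\
\hline
$2$ & $y_1,y_2 \leq 4$ & $[5]$, $[6]$, $[7]$, $[8]$ \\
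$3$ & $y_1,y_2 \leq 3$ & $[4]$, $[5]$, $[6]$ \\
$4,5$ & $y_1,y_2 \leq 2$ & $[3]$, $[4]$ \\
$7$ & $[1,1]$ & $[2]$, $[3]$ \\
$6,8,9,11$ & $[1,1]$ & $[2]$ \\
\hline
\end{tabular}
\medskip
\caption{Ramification profiles of $g$ over $o$.}
\label{tab:partitions}
\end{table}

\begin{remark} These are exactly the profiles of \cite[Theorem 2.17]{DHNT}. That theorem assumes $\calX$ to be smooth and non-rigid, in which case $n$ belongs to \eqref{eq:list1} by Theorems \ref{thm:bound} and \ref{thm:rigid}.
\end{remark}

\subsection{The cohomology of $\VV_n^+$}

Let $\VV_n^+$ be the real local system defined by $\rho$ on the complement of the cusps and elliptic points of $X_0(n)^+$, and let $j$ be the inclusion of this open set. The following is the remaining assertion of \cite[Theorem 2.12]{DHNT}.

\begin{theorem}\label{thm:cohomology} Suppose that $X_0(n)^+$ is rational. Then $H^1(X_0(n)^+,j_*\VV_n^+)$ vanishes if and only if $n$ belongs to \eqref{eq:list1}, and has dimension $2$ if and only if $n$ belongs to \eqref{eq:list2}.
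\end{theorem}
\begin{proof} By \eqref{eq:rho}, $\rho$ is the symmetric square of the standard representation, twisted by $\chi$. The Eichler-Shimura isomorphism \cite[Theorem 8.4]{Shimura} (see also \cite[Section 12]{Zucker}) states that $f \mapsto \re(f(\tau)v(\tau)d\tau)$ is an $\RR$-linear isomorphism from the space $S_4(\Gamma,\chi)$ of cusp forms of weight $4$ and character $\chi$ onto the parabolic cohomology $H^1(X_0(n)^+,j_*\VV_n^+)$.

The rule $\theta = f\,d\tau/E$ identifies meromorphic modular forms $f$ of this weight and character with meromorphic $1$-forms $\theta$ on $X_0(n)^+$. Such an $f$ is a cusp form exactly when its Petersson integral, a constant multiple of $\int N\,i\,\theta\wedge\overline{\theta}$, is finite. By \eqref{eq:norm}, this means that $\ord_x\theta + \delta_x > -1$ for all $x$, that is, $\divisor\theta \geq -\lceil D\rceil$. As $X_0(n)^+ \cong \PP^1$ and $\deg\lceil D\rceil \geq 1$, we obtain
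\[\dim H^1(X_0(n)^+,j_*\VV_n^+) = 2\big(\deg\lceil D\rceil - 1\big).\]

If $\psi(n) > 24$, then $\deg\lceil D\rceil \geq 3$ by \eqref{eq:degD}. If $\psi(n) \leq 24$, then Lemma \ref{lem:fractional} and \eqref{eq:nu} give $\deg(\lceil D\rceil - D) < 1$, so $\deg\lceil D\rceil = \lceil\psi(n)/12\rceil$. This equals $1$ on the list \eqref{eq:list1} and $2$ on the list \eqref{eq:list2}.
\end{proof}

\begin{thebibliography}{DHNT20}

\bibitem[Bor72]{Borel} A. Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. \textbf{6} (1972), 543--560.

\bibitem[Del71]{Deligne} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[DS05]{DS} F. Diamond and J. Shurman, \emph{A first course in modular forms}, Graduate Texts in Mathematics, vol. 228, Springer, 2005.

\bibitem[Dol96]{Dolgachev} I. V. Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. \textbf{81} (1996), 2599--2630.

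\bibitem[DHNT20]{DHNT} C. F. Doran, A. Harder, A. Y. Novoseltsev and A. Thompson, \emph{Calabi-Yau threefolds fibred by high rank lattice polarized K3 surfaces}, Math. Z. \textbf{294} (2020), 783--815. Numbering as in arXiv:1701.03279.

\bibitem[DHT17]{DHT} C. F. Doran, A. Harder and A. Thompson, \emph{Hodge numbers from Picard-Fuchs equations}, SIGMA \textbf{13} (2017), 045.

\bibitem[EFM16]{EFM} D. Eriksson, G. Freixas i Montplet and C. Mourougane, \emph{Singularities of metrics on Hodge bundles and their topological invariants}, arXiv:1611.03017.

\bibitem[Fuj03]{Fujino} O. Fujino, \emph{A canonical bundle formula for certain algebraic fiber spaces and its applications}, Nagoya Math. J. \textbf{172} (2003), 129--171.

\bibitem[FM00]{FM} O. Fujino and S. Mori, \emph{A canonical bundle formula}, J. Differential Geom. \textbf{56} (2000), 167--188.

\bibitem[Gol05]{Golyshev} V. Golyshev, \emph{Classification problems and mirror duality}, arXiv:math/0510287.

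\bibitem[HO19]{HO} N. Hajouji and P.-K. Oehlmann, \emph{Modular curves and Mordell-Weil torsion in F-theory}, arXiv:1910.04095.

\bibitem[Kim19]{Kim} D. Kim, \emph{Canonical bundle formula and degenerating families of volume forms}, arXiv:1910.06917.

\bibitem[KT19]{KT} R. Kooistra and A. Thompson, \emph{Threefolds fibred by mirror sextic double planes}, arXiv:1909.00768.

\bibitem[Shi71]{Shimura} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem[STZ02]{STZ} X. Sun, S.-L. Tan and K. Zuo, \emph{Families of K3 surfaces over curves satisfying the equality of Arakelov-Yau's type and modularity}, arXiv:math/0205213.

\bibitem[Tia87]{Tian} G. Tian, \emph{Smoothness of the universal deformation space of compact Calabi-Yau manifolds and its Petersson-Weil metric}, Mathematical aspects of string theory, World Scientific, 1987, 629--646.

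\bibitem[Tod89]{Todorov} A. N. Todorov, \emph{The Weil-Petersson geometry of the moduli space of $\mathrm{SU}(n \geq 3)$ (Calabi-Yau) manifolds I}, Comm. Math. Phys. \textbf{126} (1989), 325--346.

\bibitem[Voi02]{Voisin} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\bibitem[Zuc79]{Zucker} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. \textbf{109} (1979), 415--476.

\end{thebibliography}

\end{document}
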